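# Coordinators do not suffice: mixed choice has no valid encoding in the asynchronous π-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palamidessi proved that mixed choice cannot be translated into the asynchronous π-calculus if parallel composition is translated as itself. She suggested that the obstacle disappears when the translation may add coordinator processes. Peters and Nestmann later gave such a translation, but they had to add name matching to the target, and they asked whether this is necessary.

We prove that it is. Under Gorla's criteria there is no encoding of mixed choice even into the calculus with separate choice, whatever coordinators are used. Randomization does not help unless some idle system runs forever. We also prove a converse: if a translation may depend on the spelling of names, then mixed choice has a compositional translation into the pure asynchronous π-calculus that is correct up to divergence-sensitive bisimilarity.

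## 1. The question and previous results

Is the asynchronous π-calculus $\pi_a$ as expressive as the synchronous calculus $\pi_m$, in which one choice may offer both inputs and outputs? Nestmann [7] encoded the separate-choice calculus $\pi_s$ in $\pi_a$, so the issue is mixed choice. The best previous results are these.

- **Separation without coordinators.** Palamidessi [1] excluded translations with $[\![P|Q]\!]=[\![P]\!]\,|\,[\![Q]\!]$, using leader election. Gorla [2] and Peters and Nestmann [5] simplified the argument and weakened its other hypotheses.
- **Separation under other extra hypotheses.** Gorla's criteria [2] allow an arbitrary context in place of $|$. Separation is known if the encoding must also preserve causal independence [4] or distributability [3, 6]. It is also known for target equivalences that distinguish stuck processes from reducible ones [2], which weak bisimilarity does not.
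- **An encoding into a stronger target.** Peters and Nestmann [3] satisfy Gorla's criteria with target $\pi_a$ extended by the match operator $[x=y]P$. Match strictly adds expressive power [9, 10].

Palamidessi [1, §7] states that her separation fails for general compositional translations, because these can install monitors. For her calculi, which have no match, this was not established. The question is posed in [4] as "an important task for future work", and again in [3, report, §1.1], where a negative answer is suspected. To my knowledge it has remained open.

We settle it with an argument that does not use leader election. A stuck separate-choice process is, on each channel, only sending or only receiving. Among sufficiently many names, two are therefore used in the same way, and identifying those two leaves the process stuck. With mixed choice, one can build a stuck process that wakes up whenever *any* two of its names are identified.

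## 2. Definitions and results

### 2.1 The calculi

The syntax of $\pi_m$ is that of [1], with Gorla's success constant $\checkmark$:
$$\alpha::=x(y)\mid \bar xy\mid\tau,\qquad P::=\textstyle\sum_i\alpha_i.P_i\ \mid\ P|P\ \mid\ \nu xP\ \mid\ !P\ \mid\ \checkmark .$$
Sums are finite, and $0$ is the empty sum. In $\pi_s$, no sum contains both an input and an output. In $\pi_a\subset\pi_s$, sums have at most one summand, there is no $\tau$, and outputs are followed by $0$.

Reduction $\to$ is the usual relation, with structural congruence $\equiv$ including $!P\equiv P|!P$. Its reflexive transitive closure is $\Rightarrow$. An occurrence is *unguarded* if it is not under a prefix. We write $P{\downarrow}$, and call $P$ *successful*, if $P$ has an unguarded $\checkmark$. We write $P{\Downarrow}$ if $P\Rightarrow Q{\downarrow}$ for some $Q$. A process $P$

- is *stuck* if it has no reduction;
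- is *terminating* if it has no infinite run;
- is *sure* if $P\Rightarrow Q$ implies $Q{\Downarrow}$;
- *can fail* if $P\Rightarrow Q$ for some stuck unsuccessful $Q$.

A process that can fail is not sure. In a context, each hole occurs at least once and may lie under binders. The *size* of a term is the number of nodes in its syntax tree.

We use two standard facts [11, §§1.2–1.4].

**(F1)** Substitution of names preserves $\to$, $\downarrow$ and hence $\Downarrow$. Reduction preserves $\downarrow$.

**(F2)** Up to $\equiv$, the reducts of $P$ are obtained as follows. Unfold two copies of each unguarded replication, recursively, and move the exposed restrictions outwards. Then fire an unguarded $\tau$-summand, or complementary summands of two different unguarded sums.

In $\pi_s$, an input and an output always belong to different sums. So (F2) gives:

**(F3)** Let $T\in\pi_s$ have bound names distinct from each other and from its free names. Then $T$ can reduce if and only if it has an unguarded $\tau$, or an unguarded input and an unguarded output on the same name.

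### 2.2 Criteria for translations

A translation is *valid* in Gorla's sense [2, 3] if it satisfies the five conditions below. Here $\asymp$ is an equivalence on target processes that respects $\Downarrow$. The *renaming policy* $\varphi$ assigns to the source names pairwise disjoint $k$-tuples of distinct target names, for a fixed $k$.

1. **Compositionality.** $[\![\mathrm{op}(S_1,\dots,S_m)]\!]=C^N_{\mathrm{op}}[[\![S_1]\!],\dots,[\![S_m]\!]]$. The context depends only on the operator and on the set $N$ of free names of the arguments.
2. **Name invariance.** Let $\sigma'$ be the substitution induced by $\sigma$ through $\varphi$. Then $[\![S\sigma]\!]=_\alpha[\![S]\!]\sigma'$ for injective $\sigma$, and $[\![S\sigma]\!]\asymp[\![S]\!]\sigma'$ otherwise.
3. **Operational correspondence.** If $S\Rightarrow S'$, then $[\![S]\!]\Rightarrow\asymp[\![S']\!]$. If $[\![S]\!]\Rightarrow T$, then $S\Rightarrow S'$ and $T\Rightarrow\asymp[\![S']\!]$ for some $S'$.
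4. **Divergence reflection.** If $S$ is terminating, so is $[\![S]\!]$.
5. **Success sensitiveness.** $S{\Downarrow}$ if and only if $[\![S]\!]{\Downarrow}$.

Our impossibility theorem needs much less than conditions 3–5. Call a translation *adequate* if it satisfies:

- **(S1)** If $S$ is stuck and unsuccessful, then not $[\![S]\!]{\Downarrow}$, and $[\![S]\!]$ has at least one finite maximal run.
- **(S2)** If $S$ is terminating and sure, then $[\![S]\!]$ is sure.

An adequate translation may introduce divergence.

### 2.3 Main results

Fix distinct names $y,z$. For every other name $x$, let
$$B_x=\bar xx.\checkmark+x(y).\checkmark .$$

**Theorem 1.** *No adequate translation from $\pi_m$ to $\pi_s$ satisfies any one of the following conditions.*

- **(A)** *There is a context $C$ with $[\![P|Q]\!]=C[[\![P]\!],[\![Q]\!]]$ for all $P,Q$, and the size of $[\![B_x]\!]$ is bounded on some infinite set of names $x$.*
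- **(B)** *Condition 1 holds for parallel composition and input prefix. For every $S$ and every permutation $\sigma$ of names, $[\![S\sigma]\!]$ is an injective renaming of $[\![S]\!]$, up to α-conversion.*
- **(C)** *For some renaming policy, $[\![S\{x/x'\}]\!]\asymp[\![S]\!]\{\varphi(x)/\varphi(x')\}$ for all $S,x,x'$, where $\asymp$ relates sure processes only to sure processes.*

*This holds already for source processes without restriction or replication.*

Condition (C) assumes no compositionality. Every success-respecting weak reduction bisimulation is an admissible $\asymp$ there.

**Corollary 1.** *There is no valid encoding of $\pi_m$ into $\pi_s$ or $\pi_a$, for any choice of $\varphi$ and $\asymp$.*

Call a translation *strictly compositional* if its contexts $C_{\mathrm{op}}$ do not depend on $N$. The operators are $|$, $!$, $\checkmark$, each $\nu x$, and $\sum_i\alpha_i.(\cdot)$ for each list of prefixes.

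**Corollary 2.** *No adequate, strictly compositional translation from $\pi_m$ to $\pi_s$ maps α-equivalent terms to α-equivalent terms.*

**Corollary 3.** *Extend $\pi_s$ with finite probabilistic choice, and consider a translation satisfying (A) or (B). Suppose that, under every scheduler,*

- *translations of stuck unsuccessful processes succeed with probability 0;*
- *translations of terminating sure processes succeed with probability 1.*

*Then some stuck process has a translation with no finite maximal run at all.*

Corollary 3 limits the remedy proposed in [1]. Randomization can give correctness with respect to testing [8], but under these hypotheses it cannot also let idle systems halt.

For the converse, let $\approx$ be the largest symmetric relation such that $P\approx Q$ implies:

- if $P\to P'$, then $Q\Rightarrow Q'$ for some $Q'\approx P'$;
- if $P{\downarrow}$, then $Q{\Downarrow}$;
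- if $P$ has an infinite run, so does $Q$.

This is an equivalence, and it makes sense between any transition systems with a success predicate.

**Theorem 2.** *There is a strictly compositional translation from $\pi_m$ to $\pi_a$ with $[\![P]\!]\approx P$ for every $P$.*

This translation is adequate and satisfies conditions 1, 3, 4 and 5, with $\approx$ as $\asymp$. It compiles names into numerals. Thus the condition on names in (A) and (B) cannot be dropped.

**Ideas used from earlier work.** The process $B_x$ and the use of (F3) come from Gorla's proof [2]. Identifying names by substitution is the tool of the separation results for match [9, 10]. Using $\checkmark$ to keep a hole guarded also appears in [10]. The data structures and the encoding of tuples in §4 are standard [12, 13].

## 3. Proof of Theorem 1

### 3.1 The aliasing lemma

**Lemma 1.** *Let $T\in\pi_s$ be a process that can fail. Let $v_1,\dots,v_n$ be pairwise disjoint $k$-tuples of distinct names, with $n>2^k$. Then $T\{v_i/v_j\}$ can fail for some $i\ne j$.*

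*Proof.* Choose $T\Rightarrow U$ with $U$ stuck and unsuccessful. Make the bound names of $U$ distinct and fresh. Give each index $i$ the colour
$$\{c\le k:\ U\text{ has an unguarded output on }v_i(c)\}.$$
Two indices $i\ne j$ have the same colour. Put $\rho=\{v_i/v_j\}$. By (F1), $T\rho\Rightarrow U\rho$, and $U\rho$ is unsuccessful.

Suppose $U\rho$ can reduce. By (F3), $U$ has an unguarded input on a name $a$ and an unguarded output on a name $b$, with $a\rho=b\rho$. Since $U$ is stuck, $a\ne b$. Hence $\{a,b\}=\{v_i(c),v_j(c)\}$ for some $c$.

The two colours agree, so $U$ also has an unguarded output on $a$. By (F3), $U$ can reduce, a contradiction. So $U\rho$ is stuck. ∎

### 3.2 The source processes

Assume that the translation is adequate. For distinct names $x_1,\dots,x_n$ other than $y,z$, let
$$S=(\cdots((W\,|\,B_{x_1})\,|\,B_{x_2})\cdots)\,|\,B_{x_n}.$$
Here $W$ is $0$ in cases (A) and (C), and is an input on $z$ in case (B). For $i\ne j$, obtain $S^{ij}$ by replacing the component $B_{x_j}$ with $B_{x_i}$.

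The process $S$ is stuck and unsuccessful. Every maximal run of $S^{ij}$ consists of one communication between the two copies of $B_{x_i}$, and ends in success. Adequacy therefore gives:

> **(∗)** $[\![S]\!]$ can fail and cannot succeed, while every $[\![S^{ij}]\!]$ is sure.

### 3.3 Case (C)

Take $n>2^k$. By Lemma 1, $[\![S]\!]\{\varphi(x_i)/\varphi(x_j)\}$ can fail for some $i\ne j$. Since $S^{ij}=S\{x_i/x_j\}$, this process is $\asymp$-related to the sure process $[\![S^{ij}]\!]$. This is a contradiction. ∎

### 3.4 Separated families

In the remaining cases, no relation between $[\![S]\!]$ and $[\![S^{ij}]\!]$ is assumed, so we must derive one.

Suppose $T_1,\dots,T_n$ are injective renamings of one term with $k$ free names. Write $T_i=_\alpha T(u_i)$, where $u_i$ is a $k$-tuple of distinct names. Call a coordinate $c$ *varying* if $u_i(c)$ is not the same for all $i$. Let $v_i$ be the subtuple of $u_i$ on the varying coordinates.

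Let $G$ be a context with holes $1,\dots,n$. Call the family *separated in $G$* if:

- the tuples $v_i$ are pairwise disjoint;
- none of their names occurs free in $G$;
- none of their names is bound by $G$ at a hole.

The names in the $v_i$ differ from those at non-varying coordinates, since each $u_i$ has distinct entries. So for a separated family, applying $\{v_i/v_j\}$ to $G[T_1,\dots,T_n]$ replaces $T_j$ by $T_i$ in hole $j$ and changes nothing else. Lemma 1 now gives:

**Lemma 2.** *Suppose the family is separated in $G$, $n>2^k$, and $G[T_1,\dots,T_n]\in\pi_s$ can fail. Then for some $i\neq j$, it can still fail after $T_j$ is replaced by $T_i$ in hole $j$.* ∎

### 3.5 Case (A)

Up to α-conversion and injective renaming, there are only finitely many terms of bounded size. Hence, for infinitely many $x$, we have $[\![B_x]\!]=_\alpha T(u_x)$ for one term $T$ with $k$ free names.

A function on an infinite set is constant or injective on some infinite subset. Applying this $k$ times, we may assume that each coordinate of $u_x$ is constant or injective as a function of $x$.

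Put $n=2^k+1$ and choose $x_1,\dots,x_n$ successively. At each choice, require the names at injective coordinates to avoid all names in $C$, in $[\![0]\!]$, and in the tuples already chosen. This excludes only finitely many $x$ each time.

The terms $T_i=[\![B_{x_i}]\!]$ are then separated in
$$G=C[\cdots C[C[[\![0]\!],\cdot_1],\cdot_2]\cdots,\cdot_n].$$
Moreover $[\![S]\!]=G[T_1,\dots,T_n]$, and replacing $T_j$ by $T_i$ gives $[\![S^{ij}]\!]$. Lemma 2 contradicts (∗). ∎

The same proof applies if adequacy is required only after the whole translation is placed in a fixed outer context: include that context in $G$ and avoid its names too. So a global server does not help.

### 3.6 Case (B)

Now the contexts may depend on sets of free names, which could reveal that $x_j$ is missing from $S^{ij}$. We prevent this by mentioning all the $x_i$ in $W$. The next lemma shows that the translation cannot use this padding.

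Write $H\sqsubseteq T$ if $T$ is obtained from $H$ by replacing some occurrences of $\checkmark$ with processes that can succeed. Binders of $H$ may capture names of these processes, and we work up to α-conversion.

**Lemma 3.** *Let $H\sqsubseteq T$.*

1. *If $H$ can fail, then $T$ can fail.*
2. *If $T$ can fail and cannot succeed, then $H$ can fail.*

*Proof.* If $H{\downarrow}$, then $T$ has an unguarded subterm that can succeed, so $T{\Downarrow}$.

If $H$ is unsuccessful, all replaced occurrences are guarded. Then $T$ is unsuccessful, and by (F2) the reductions of $H$ and $T$ correspond. Such a reduction can only copy the replacing processes, discard them, or substitute names in them. By (F1), corresponding reducts are again related by $\sqsubseteq$.

For part 1, a run of $H$ ending in an unsuccessful state contains no successful state, by (F1). So $T$ can follow it and is stuck and unsuccessful at its end.

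For part 2, let $H$ follow a failing run of $T$. It never reaches a successful state, since that would give $T{\Downarrow}$. So it follows the whole run and ends stuck and unsuccessful. ∎

By (B), all the $[\![B_x]\!]$ are injective renamings of one term with $k$ free names. Put $n=2^k+2\ge3$. Choose $X=\{x_1,\dots,x_n\}$ and write $T_i=[\![B_{x_i}]\!]=_\alpha T(u_i)$. Define
$$D=\checkmark\,|\,\bar x_1x_1\,|\cdots|\,\bar x_nx_n,\qquad W=z(y).D .$$
By (S2), $[\![D]\!]{\Downarrow}$.

For a permutation $p$ of $1,\dots,n$, let $\sigma_p$ send $x_i$ to $x_{p(i)}$ and fix all other names. In each of $S$, $S^{ij}$ and $S\sigma_p$, the argument of the prefix $z(y)$ has free names $X$. The arguments of each of the $n$ outer parallel compositions together have free names $X\cup\{z\}$.

All these processes therefore use the same contexts for those operators. Composing the contexts gives one context $K$, with holes $0,\dots,n$, such that
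$$[\![S\sigma_p]\!]=K[[\![D\sigma_p]\!],T_{p(1)},\dots,T_{p(n)}].$$
Also, $[\![S^{ij}]\!]$ is obtained from $[\![S]\!]=K[[\![D]\!],T_1,\dots,T_n]$ by putting $T_i$ in hole $j$. Let $G$ be $K$ with $\checkmark$ in hole $0$.

**Claim.** *The family $T_1,\dots,T_n$ is separated in $G$.*

*Proof.* Call two name occurrences *linked* if they are free occurrences of the same name, or belong to the same binder. A binding occurrence belongs to its own binder. Both α-conversion and injective renaming preserve the syntax tree and its links.

By (B), all the $[\![S\sigma_p]\!]$ have the same tree and the same links. The positions of hole $0$ do not depend on $p$. Cutting out the subterms at those positions shows that all the terms
$$G[T_{p(1)},\dots,T_{p(n)}]$$
have the same links. Let $c$ be a varying coordinate.

Suppose $G$ binds $u_i(c)$ at an occurrence of hole $s$. With $T_i$ in hole $s$, the occurrences of coordinate $c$ there are linked to a binder of $G$. They are linked to the same binder when any $T_j$ is in hole $s$. So $u_j(c)=u_i(c)$ for all $j$, a contradiction.

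Suppose $u_i(c)$ occurs free in $G$. With $T_i$ in hole $1$, coordinate $c$ is free by the previous paragraph, so it is linked to that occurrence in $G$. The link persists for every $T_j$ in hole $1$, which gives the same contradiction.

Finally, suppose $u_i(c)=u_j(d)$ with $i\ne j$. Put $T_i,T_j$ in holes $1,2$. Coordinate $c$ in hole $1$ and coordinate $d$ in hole $2$ are then free and linked. The link persists under all permutations, so $u_{i'}(c)=u_{j'}(d)$ whenever $i'\ne j'$. As $n\ge3$, any two indices $i',i''$ differ from some $j'$. Hence $u_{i'}(c)=u_{i''}(c)$, again a contradiction. ∎

We have $G[T_1,\dots,T_n]\sqsubseteq[\![S]\!]$. By (∗) and Lemma 3(2), $G[T_1,\dots,T_n]$ can fail. By the Claim and Lemma 2, it can still fail with $T_i$ in hole $j$, for some $i\ne j$.

The resulting process is $\sqsubseteq[\![S^{ij}]\!]$. By Lemma 3(1), $[\![S^{ij}]\!]$ can fail, contradicting (∗). This completes the proof of Theorem 1. ∎

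### 3.7 Proofs of the corollaries

**Corollary 1.** Conditions 1 and 2 imply (B), since a permutation $\sigma$ induces a permutation $\sigma'$. Conditions 4 and 5 imply (S1).

For (S2), let $S$ be sure and $[\![S]\!]\Rightarrow T$. Condition 3 gives $S\Rightarrow S'$ and $T\Rightarrow T'\asymp[\![S']\!]$. Then $S'{\Downarrow}$, so $[\![S']\!]{\Downarrow}$, so $T'{\Downarrow}$ and $T{\Downarrow}$. Theorem 1 applies. ∎

**Corollary 2.** The processes $\nu xB_x$ are all α-equivalent, so their translations have the same size. The translation of $\nu xB_x$ contains $[\![B_x]\!]$. Thus (A) holds. ∎

**Corollary 3.** Replace each probabilistic choice by a $\tau$-guarded sum of its branches, which we take to have positive probabilities. This gives a translation into $\pi_s$ satisfying (A) or (B). Its finite runs are exactly those that had positive probability under some scheduler.

The two hypotheses therefore give the first half of (S1), and (S2). By Theorem 1, the second half of (S1) fails. ∎

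## 4. Proof of Theorem 2

An ordinary interpreter is not compositional. The term $[\![P]\!]$ must run on its own, yet the same term must cooperate with an enclosing context.

We give every subterm its own interpreter. In each round, the interpreter releases one token, which is taken either by one of its possible next steps or by its parent. In the second case the parent takes over its current state. Each decision is thus a single communication.

### 4.1 A refinement lemma

**Lemma 4.** *Let $\mu$ map the states of one transition system to those of another. Divide the steps of the first into silent and proper steps. Suppose that:*

- **(R1)** *Silent steps preserve $\mu$, and a proper step $K\to K'$ gives $\mu K\to\mu K'$.*
- **(R2)** *There is no infinite run of silent steps.*
- **(R3)** *$K{\downarrow}$ implies $\mu K{\downarrow}$.*
- **(R4)** *Every $K$ reaches by silent steps a state $K^*$ such that $\mu K{\downarrow}$ implies $K^*{\downarrow}$, and every step of $\mu K$ is the image of a proper step of $K^*$.*

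*Then $K\approx\mu K$ for all $K$.*

*Proof.* Consider the graph of $\mu$ together with its converse. Steps are matched by (R1) and (R4), and success by (R3) and (R4). An infinite run of $K$ has infinitely many proper steps by (R2), so it gives an infinite run of $\mu K$. The converse follows by repeating (R4). ∎

When applying the lemma, we may annotate states with their histories. This does not affect $\approx$.

### 4.2 Partial terms

Add infinitely many auxiliary names, which occur in no source program, and number all names. A *partial term* is built from the operators of $\pi_m$ and additional leaves $\langle h,\sigma\rangle$, called *closures*. Here $\sigma$ is a finite substitution and $h$ is a *handle* standing for a source process $P_h$.

The meaning $\|M\|$ of a partial term is obtained by replacing each $\langle h,\sigma\rangle$ by $P_h\sigma$, with capture by the binders of $M$. Call $M$ *exposed* if all its closures are guarded.

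**Lemma 5.** *Without knowing the processes $P_h$, one can compute:*

1. *from $M$ and a finite substitution $\rho$, a partial term $M\rho$ with the same tree and with $\|M\rho\|=_\alpha\|M\|\rho$;*
2. *from an exposed $M$, a finite list $\mathrm{next}(M)$ whose meanings are, up to $\equiv$, exactly the reducts of $\|M\|$.*

*Proof.* For part 1, push $\rho$ down the tree. At a binder $x$, choose an auxiliary name $w$ occurring in neither $M$ nor the current $\rho$. Rename the binder to $w$ and continue with $\rho[x\mapsto w]$. At a closure, compose the substitutions. The name $w$ is fresh, because each free name of $P_h\sigma$ is a source name or occurs in $\sigma$.

For part 2, carry out (F2), using part 1 for α-conversion and substitution. Apart from these two operations, (F2) never inspects anything under a prefix. ∎

If $M$ is not exposed, write $M=E[\langle h,\sigma\rangle]$ for its leftmost unguarded closure. Define $E^\circ$ by unfolding each replication above the hole once. Explicitly, $^\circ$ fixes the hole, commutes with $|$ and $\nu$, and satisfies
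$$(!F)^\circ=F^\circ\ |\ !F[\langle h,\sigma\rangle].$$
The hole of $E^\circ$ lies only under $|$ and $\nu$, and
$$\|M\|\equiv\|E^\circ\|[P_h\sigma].\tag{1}$$

### 4.3 An abstract machine

A configuration consists of a nonempty stack of frames $(M,b)$ and a success flag. The bit $b$ records whether the frame has made progress.

To *start* $P=\mathrm{op}(P_1,\dots,P_m)$, create handles with $P_{h_i}=P_i$ and push $(M_{\mathrm{op}},0)$, where
$$M_{\mathrm{op}}=\mathrm{op}(\langle h_1,\mathrm{id}\rangle,\dots,\langle h_m,\mathrm{id}\rangle).$$
If $P=\checkmark$, also set the flag. The initial configuration $K_P$ starts $P$ on an empty stack with the flag unset.

With $(M,b)$ on top of the stack, the moves are:

- **Call.** If $M=E[\langle h,\sigma\rangle]$ is not exposed, start $P_h$.
- **Step.** If $M$ is exposed, replace the frame by $(M',1)$ for any $M'\in\mathrm{next}(M)$.
- **Return.** If $M$ is exposed and the frame below is $(E[\langle h,\sigma\rangle],a)$, replace both frames by one. The new frame is $(E[M\sigma],a)$ if $b=0$, and $(E^\circ[M\sigma],1)$ if $b=1$.

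The two forms of Return handle replication. An unchanged process may replace the replicated body, while a changed process replaces only one copy.

**Lemma 6.** $K_P\approx P$.

*Proof.* Define $\mu K$, up to $\equiv$, by reading the stack downwards. The top frame gives the value $\|M\|$. Passing a frame with term $E[\langle h,\sigma\rangle]$ changes the value $Q$ to $\|E^\circ\|[Q\sigma]$. Then $\mu K_P=P$. Declare Step proper, and Call and Return silent.

A frame that was started for $Q$ and still has bit $0$ satisfies $\|M\|\equiv Q$. This holds when the frame is created. It is preserved by a Return with $b=0$, which replaces a closure by a term of congruent meaning.

*(R1).* Call preserves $\mu$ by (1). Return with $b=1$ preserves it by definition. Return with $b=0$ preserves it by (1) and the invariant just proved. Step reduces $\|M\|$ by Lemma 5. This reduction passes through each substitution and each context $\|E^\circ\|$, so it reduces $\mu K$.

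*(R2).* Silent moves are deterministic. We first show by induction on $Q$ that, after $Q$ is started, finitely many silent moves leave its frame on top, exposed, and with bit $0$. Each of its unguarded closures refers to a proper subterm of $Q$. By induction, the corresponding call returns with bit $0$ and replaces that closure by an exposed term.

It follows that any top frame becomes exposed after finitely many silent moves, since each completed call removes one unguarded closure. The only further silent move is then Return. By induction on the stack height, the silent run ends in a configuration $K^*$ with a single exposed frame.

*(R3).* When $\checkmark$ is started, it is unguarded in $\mu K$. Success then persists by (R1) and (F1).

*(R4).* Let $M$ be the exposed term of $K^*$. By Lemma 5, every reduction of $\|M\|$ is available as a Step. If $\|M\|{\downarrow}$, then $\checkmark$ occurs in $M$ itself. This symbol first enters a frame only when $\checkmark$ is started, so the flag is set.

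Lemma 4 now applies. ∎

### 4.4 Programming the machine

We first allow asynchronous messages that carry tuples.

**Sequential computation.** Data are immutable linked lists. A name $a$ represents the empty list when $!a(e,c).\bar e\langle\rangle$ is present. It represents the pair $(p,q)$ when $!a(e,c).\bar c\langle p,q\rangle$ is present.

A sequential program has one replicated input for each instruction. Its control state is a single message $\bar\ell\langle\tilde p\rangle$ carrying the registers. Allocation of a pair and case analysis are
$$!\ell(\tilde p).\nu a\,\big(!a(e,c).\bar c\langle p_i,p_j\rangle\ |\ \bar\ell_1\langle\tilde q\rangle\big),$$
$$!\ell(\tilde p).\nu e\,\nu c\,\big(\bar p_i\langle e,c\rangle\ |\ e().\bar\ell_1\langle\tilde q\rangle\ |\ c(a,a').\bar\ell_2\langle\tilde q'\rangle\big),$$
where $\tilde q,\tilde q'$ list names in scope. Empty lists are allocated similarly.

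These programs run deterministically. They include counter machines, so they compute every computable function on numbers. They can also store and retrieve arbitrary names in lists, create a name, and release a fixed process built from their registers.

Represent a partial term by a number and a list of channels. The number codes the term with its handles replaced by indices into the list. The operations of §§4.2–4.3 are computable on codes, and need only lookup and concatenation on the lists. Source names are compared as numbers, and handles are never compared, so no match operator is needed.

There is therefore a fixed program $\mathit{Lib}$, with entry points $\mathit{run}$ and $\mathit{ret}$, that behaves as follows. We write data for pointers to data, and $\leadsto$ for a finite deterministic computation whose last instruction releases the displayed unguarded outputs.

If $M=E[\langle h,\sigma\rangle]$ is not exposed, then
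$$\overline{\mathit{run}}\langle M,b,r\rangle\leadsto\nu s\,\big(\bar h\langle s\rangle\ |\ !s(t,M',b').t().\overline{\mathit{ret}}\langle M,b,r,M',b'\rangle\big).\tag{2}$$
If $M$ is exposed, then
$$\overline{\mathit{run}}\langle M,b,r\rangle\leadsto\nu t\,\Big(\bar t\langle\rangle\ |\ \bar r\langle t,M,b\rangle\ |\prod_{M'\in\mathrm{next}(M)}t().\overline{\mathit{run}}\langle M',1,r\rangle\Big).\tag{3}$$
If Return turns the frames $(N,a),(M,b)$ into $(N',a')$, then
$$\overline{\mathit{ret}}\langle N,a,r,M,b\rangle\leadsto\overline{\mathit{run}}\langle N',a',r\rangle.\tag{4}$$
In (3), call $\bar t\langle\rangle$ the *token* and $\bar r\langle t,M,b\rangle$ the *offer*.

**The translation.** Let $\tilde\ell$ be the instruction names of $\mathit{Lib}$. Define
$$[\![\mathrm{op}(P_1,\dots,P_m)]\!]=\nu\tilde h\,\nu\tilde\ell\,\Big(\prod_i\,!h_i(r).[\![P_i]\!]\ \Big|\ \mathit{Lib}\ \Big|\ \overline{\mathit{run}}\langle M_{\mathrm{op}},0,r\rangle\Big).$$
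The last component includes the privately named cells representing its data. For $\mathrm{op}=\checkmark$, add a parallel component $\checkmark$. The context depends only on the operator, and the only free name of a translation is $r$.

**Lemma 7.** $[\![P]\!]\approx K_P$.

*Proof.* Every reachable state consists of:

- replicated inputs for programs, cells, handles, and the listeners created in (2);
- inputs that can never fire, from untaken case branches and spent tokens;
- finitely many undelivered offers;
- exactly one active item: a library computation, a pending call $\bar h\langle s\rangle$, or an unspent token with the inputs waiting for it.

The active item represents the top frame. A computation (4) represents the frame *after* the Return. Each lower frame is recorded by the listener of its unfinished call. The flag is set exactly when an unguarded $\checkmark$ is present.

This description holds initially. The following list covers all reductions, and each preserves it.

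1. A library step leaves the represented configuration unchanged.
2. Delivering an offer also leaves it unchanged. Delivery creates an input on the offer's token channel. If that token is spent, the input can never fire, since a token is emitted only once.
3. Consuming $\bar h\langle s\rangle$ starts $[\![P_h]\!]\{s/r\}$. This is Call.
4. Consuming the token by a branch of the product in (3) is Step.
5. Consuming the token by the input created in item 2 is Return. All tokens of the returning frame are now spent, so its old offers cannot cause another Return.

The bottom frame cannot return, because nothing listens on the free name $r$.

Declare items 1 and 2 silent and the others proper. The list gives (R1), and the description of the flag gives (R3). Library computations are finite, at most two occur in succession, and only finitely many offers await delivery. This gives (R2).

After the computation has finished and the current offer has been delivered, if it has a listener, every machine move is enabled. This gives (R4), and Lemma 4 applies. ∎

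### 4.5 Removing tuples

Every channel above is used with a single arity. Apply the standard encoding of tuples, shown here for pairs, with $c,d$ fresh:
$$\bar x\langle y_1,y_2\rangle\ \mapsto\ \nu c\,\big(\bar xc\ |\ c(d).(\bar dy_1\ |\ c(d).\bar dy_2)\big),$$
$$x(z_1,z_2).P\ \mapsto\ x(c).\nu d\,\big(\bar cd\ |\ d(z_1).(\bar cd\ |\ d(z_2).P)\big).$$
Other arities use one exchange per component. Continuations are translated recursively, and the other operators are unchanged.

After the first communication on $x$, the rest of the exchange is finite, deterministic and private. Map each state to the polyadic state in which all begun exchanges are complete. Call first communications proper and the remaining ones silent. Then (R1)–(R3) hold directly, and completing the pending exchanges gives (R4). So this encoding preserves $\approx$.

It also sends our fixed contexts to fixed contexts of $\pi_a$. Together with Lemmas 6 and 7, this proves Theorem 2. ∎

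## 5. Scope

**Observations and open terms.** Both theorems observe success, as Gorla's framework does. Theorem 1 uses correctness on processes with free names, which the criteria of both [1] and [2] require. It makes no claim about translations that are correct only for closed programs.

**Monitors.** Palamidessi's renaming condition makes all the $[\![B_x]\!]$ equal in size. So by case (A), no monitor translation of the form proposed in [1, §7] both satisfies that condition and is adequate.

**The witness.** The sum $B_x$ offers input and output on the same channel. Forbidding such sums in program texts does not avoid Corollary 1, because they arise by communication. For a valid encoding, the same proof works with
$$\nu c\,\big(\bar cx\ |\ c(w).(\bar xx.\checkmark+w(y).\checkmark)\big)$$
in place of $B_x$, since conditions 3–5 still give (∗). Dropping the transmitted names from the processes of §3 also proves Theorem 1 with finite CCS as the source.
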